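\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{Live Pairs and Asymptotically Optimal Interval Packings\\ in the Boolean Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An interval packing between levels $\ell$ and $u$ of the Boolean lattice on $n$ points is a family of pairwise disjoint intervals $[X,Y]$ with $|X|=\ell$ and $|Y|=u$. Counting the sets on one intermediate level bounds its size. Engel's problem of determining the maximum size has been solved only in special ranges. We prove that the counting bound is attained asymptotically whenever $u-\ell=o(n)$, uniformly in $\ell$. The intervals may thus have $2^{o(n)}$ elements. For example, if $\ell+u=n$, $h=u-\ell\to\infty$ and $h=o(n)$, the maximum is $(1+o(1))2^{n-h}\sqrt{h/n}$. The proof resembles the live-pair method of Ben Shimon and Zabokritskiy. Intervals are built by concatenating blocks, and two candidates may remain unresolved through every block as long as they carry a weight defect that later blocks cannot cancel. An example shows that some restriction on $u-\ell$ is necessary.
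\end{abstract}

\section{Introduction}

For $X\subseteq Y\subseteq[n]$, the interval $[X,Y]$ consists of all sets $Z$ with $X\subseteq Z\subseteq Y$. Given $0\le\ell<u\le n$, let $\nu(n;\ell,u)$ be the largest number of pairwise disjoint intervals with $|X|=\ell$ and $|Y|=u$. We call $h=u-\ell$ the \emph{height}. Each such interval contains $\binom h{k-\ell}$ sets of size $k$, so
\begin{equation}\label{eq:level}
 \nu(n;\ell,u)\le\nu^*(n;\ell,u):=
 \min_{\ell\le k\le u}\binom nk\Big/\binom h{k-\ell}.
\end{equation}
Giving all intervals the same weight shows that $\nu^*$ is the fractional packing number. Engel~\cite{Engel} studied both quantities. The basic question is how close $\nu$ comes to $\nu^*$.

Equality holds for $h=1$, by a symmetric chain decomposition~\cite{GK}. It also holds for $h=(n-\ell)/(\ell+1)$, where a cyclic construction of Keller, Shen, Streib, and Young~\cite{KSSY} places an interval above every $\ell$-set. For further exact results, see~\cite{Engel} and the recent paper of Dong and Mao~\cite{DM}. When $h$ is fixed and $\ell$ and $n-u$ are large, nearly optimal packings follow from the R\"odl nibble~\cite{Rodl} in the form given by Kahn~\cite{Kahn}. That method needs edges of bounded or slowly growing size, whereas an interval has $2^h$ elements.

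A second line of work leaves the ground set unrestricted. The pairs $(X,[n]\setminus Y)$ of a packing form a weakly cross-intersecting system in the sense of Tuza~\cite{Tuza}. With $a=\ell$ and $b=n-u$, Kir\'aly, Nagy, P\'alv\"olgyi, and Visontai~\cite{KNPV} constructed systems of size about $2\binom{a+b}a$ when $a$ and $b$ are large, and Wagner~\cite{Wagner} exceeded $2\binom{a+b}a$ for $a=b=4$. These constructions gain a bounded factor over $\binom{a+b}a$. To our knowledge, the asymptotic value of $\nu$ was open in the central levels for heights such as $h=\sqrt n$.

The difficulty is visible in the simplest construction. Query the points of $[n]$ one at a time, possibly adaptively, and take the leaves of the decision tree as intervals. Any two leaves are separated at their first differing answer. A leaf is determined by its sequence of answers, so this gives at most $\binom{n-h}\ell$ intervals. In the middle of the lattice, that falls short of $\nu^*$ by a factor of order $\sqrt h$.

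Ben Shimon and Zabokritskiy~\cite{BZ} met a similar obstacle in coding for the limited permutation channel. Earlier tests required two codewords to be separated within their first distinct blocks. They instead followed each unresolved, or \emph{live}, pair through later blocks until it became \emph{extinct}. Their frontier identity also shows that a live pair carries a difference of symbol compositions, and that it can close into a collision only if this difference vanishes. Our argument has analogues of these two ideas, and we borrow their terminology. We use none of their theorems, since both the objects and the constructions are different.

Our blocks are families of overlapping subcubes. Two subcubes in one block may intersect, but only if their weights differ by a controlled amount. We order the blocks so that the first such defect exceeds everything that later blocks can contribute. A final block then imposes the required weight $\ell$, and no live pair survives it. The size of the packing is governed by how many times the earlier blocks cover the cube.

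\subsection*{Our contributions}

\begin{enumerate}[leftmargin=*]
\item \textbf{The asymptotic packing number.}
For every $\eps>0$ there is $\delta>0$ such that
\[
 u-\ell\le\delta n\quad\Longrightarrow\quad
 \nu(n;\ell,u)\ge(1-\eps)\,\nu^*(n;\ell,u);
\]
see Theorem~\ref{thm:main}. This determines $\nu$ asymptotically at every sublinear height and every position in the lattice.

\item \textbf{An extinction criterion for subcubes.}
Theorem~\ref{thm:criterion} converts a multiple cover with nonzero weight defects into a packing of prescribed weight.

\item \textbf{Nearly lossless covers at every scale.}
Theorem~\ref{thm:ruler} constructs covers of multiplicity almost $\Delta$ in which all defects lie between $1$ and $\Delta-1$. Their relative loss is arbitrarily small, independently of $\Delta$.

\item \textbf{A limit to the statement.}
The ratio $\nu/\nu^*$ can stay below $8/9+o(1)$ when the height is about $2n/3$; see Proposition~\ref{prop:gap}. We do not determine $\nu$ asymptotically at linear heights.
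\end{enumerate}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:criterion} proves the criterion, and Section~\ref{sec:lines} constructs the basic blocks. Section~\ref{sec:doublers} combines them across scales. Section~\ref{sec:main} proves the main theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Intervals and partial words}

A \emph{word} on a finite set $V$ of positions is an element $x\in\{0,1,*\}^V$. The entries $*$ are its \emph{holes}. Its \emph{length} $|x|$ is the number of entries other than $*$, and its \emph{weight} $w(x)$ is the number of ones. The \emph{cube} $[x]\subseteq\{0,1\}^V$ is the set of ways to fill the holes.

Two words are \emph{live} if their cubes intersect. Otherwise some position holds $0$ in one word and $1$ in the other, and the pair is \emph{extinct}. A \emph{packing} is a family in which every pair of distinct words is extinct. The interval $[X,Y]$ is the cube of the word with ones on $X$, holes on $Y\setminus X$, and zeros elsewhere. Thus $\nu(n;\ell,u)$ is the largest size of a packing on $[n]$ whose words have length $n-h$ and weight $\ell$.

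For words on disjoint position sets, $xy$ denotes their concatenation, and $\cF\cG=\{xy:x\in\cF,\ y\in\cG\}$. The words $xy$ and $x'y'$ are live exactly when both pairs $x,x'$ and $y,y'$ are live.

\subsection{Biased measure and binomial estimates}

As in Tuza's inequality~\cite{Tuza}, we count words by a biased measure. Fix $p\in(0,1)$, and put $v=p(1-p)$. Define
\[
 \mu(x)=p^{w(x)}(1-p)^{|x|-w(x)},\qquad
 \mu(\cF)=\sum_{x\in\cF}\mu(x),\qquad
 D(x)=w(x)-p|x|.
\]
We call $D(x)$ the \emph{discrepancy} of $x$. A family that is not a packing may have measure greater than one. Write
\[
 b_N(k)=\binom Nkp^k(1-p)^{N-k},\qquad \beta_N=\max_kb_N(k).
\]
Every constant below is independent of $p$. We therefore recall the de Moivre--Laplace theorem in a uniform form.

\begin{lemma}[Local limit theorem]\label{lem:llt}
Put $\sigma=\sqrt{Nv}$. As $\sigma\to\infty$,
\[
 \sigma b_N(k)-\frac1{\sqrt{2\pi}}\exp\Bigl(-\frac{(k-Np)^2}{2\sigma^2}\Bigr)\longrightarrow0,
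\]
uniformly in $p$ and in the integer $k$.
\end{lemma}

\begin{proof}
Let $\psi$ be the characteristic function of a centered Bernoulli variable with parameter $p$. Then $\psi(t)=1-vt^2/2+O(v|t|^3)$ with an absolute implied constant. For $|t|\le\pi$, also $|\psi(t)|^2=1-4v\sin^2(t/2)\le e^{-4vt^2/\pi^2}$. Hence $\psi(t/\sigma)^N$ tends to $e^{-t^2/2}$, and its modulus is at most $e^{-2t^2/\pi^2}$ for $|t|\le\pi\sigma$. Apply dominated convergence to
\[
 \sigma b_N(k)=\frac1{2\pi}\int_{-\pi\sigma}^{\pi\sigma}
 \psi(t/\sigma)^Ne^{-it(k-Np)/\sigma}\,dt.\qedhere
\]
\end{proof}

In particular, $\beta_N\sigma\sqrt{2\pi}\to1$. We also fix absolute constants $\sigma_1\ge1$ and $c_0>0$ such that
\begin{equation}\label{eq:lower}
 b_N(k)\ge c_0/\sigma
 \qquad\text{whenever }\sigma\ge\sigma_1\text{ and }|k-Np|\le3\sigma.
\end{equation}

\begin{lemma}[Large discrepancies]\label{lem:disc}
Let $\cF$ be a family on $M$ positions such that every point lies in at most $R$ of its cubes. The words with $|D(x)|>S$ have total measure at most $RMv/S^2$.
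\end{lemma}

\begin{proof}
Let $\omega\in\{0,1\}^M$ have law $\mu$. Then $D(x)=\bE[D(\omega)\mid\omega\in[x]]$. Jensen's inequality gives $\sum_{x\in\cF}\mu(x)D(x)^2\le R\,\bE D(\omega)^2=RMv$.
\end{proof}

\section{Live pairs and the extinction criterion}\label{sec:criterion}

We allow live pairs inside a block and record the difference of their weights. We also record the space that a block occupies.

\begin{definition}[Defect range and scale]
A family $\cF$ has \emph{defect range} $[A,B]$ if any two distinct live words $x,y\in\cF$ satisfy
\[
 |x|=|y|,\qquad A\le|w(x)-w(y)|\le B.
\]
The value $B=\infty$ is allowed. The family has \emph{scale at most} $S$ if it uses at most $S^2/v$ positions and $|D(x)|\le S$ for every $x\in\cF$. A family with both properties is an \emph{$(A,B,S)$-family}.
\end{definition}

\begin{example}[A first defect]
Partition $\{0,1\}^K$ into symmetric chains~\cite{GK}. Two consecutive elements of a chain form the cube of a word with one hole. Distinct words of this kind are live only if they are adjacent edges of one chain, and their weights then differ by one. The family has defect range $[1,1]$. For $p=1/2$, its measure is $2-O(K^{-1/2})$.
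\end{example}

A defect persists if the following block is too small to cancel it.

\begin{lemma}[Persistence]\label{lem:persist}
Let $\cF$ be an $(A,B,S)$-family and $\cG$ an $(A',B',S')$-family on disjoint positions, with $A>B'$. Then $\cF\cG$ is a
\[
 \bigl(\min\{A-B',A'\},\ B+B',\ S+S'\bigr)\text{-family}
\]
of measure $\mu(\cF)\mu(\cG)$.
\end{lemma}

\begin{proof}
Let $xy$ and $x'y'$ be distinct and live. Then $|x|=|x'|$ and $|y|=|y'|$. If $x=x'$, the defect lies in $[A',B']$. Otherwise it lies in $[A-B',B+B']$. Discrepancies and numbers of positions add, and measures multiply.
\end{proof}

The next theorem makes all remaining live pairs extinct at one common length.

\begin{theorem}[Extinction criterion]\label{thm:criterion}
Let $g\ge0$, $t$, and $N$ be integers, and let $\cF$ have defect range $[2g+1,\infty]$. Let $W$ be an ordered set of new positions with $0\le N-|x|\le|W|$ for all $x\in\cF$. Call a word $z$ on $W$ a \emph{continuation} of $x$ if its entries other than $*$ occupy exactly the first $N-|x|$ positions. Then
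\[
 \cC=\{xz:x\in\cF,\ z\text{ is a continuation of }x,\ |w(xz)-t|\le g\}
\]
is a packing of words of length $N$, and
\[
 \mu(\cC)=\sum_{x\in\cF}\mu(x)\sum_{|i|\le g}b_{N-|x|}\bigl(t-w(x)+i\bigr).
\]
\end{theorem}

\begin{proof}
Suppose that distinct words $xz,x'z'\in\cC$ are live. Then $x,x'$ are live, so $|x|=|x'|$. The live words $z,z'$ therefore have the same holes, and hence $z=z'$. It follows that $x\ne x'$ and
\[
 |w(xz)-w(x'z')|=|w(x)-w(x')|\ge2g+1.
\]
This is impossible, since both weights are within $g$ of $t$. The formula follows by summing over continuations.
\end{proof}

For $g=0$, the criterion improves on the decision-tree construction by a factor of about $\mu(\cF)$. We therefore seek families of large measure that have few holes and no zero defect.

\section{Blocks with one hidden part}\label{sec:lines}

Our basic block consists of $K$ parts, one of which is left empty. Two live words hide different parts, so their defect is the difference between two parts. We first control this difference over an abstract alphabet.

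Let $\Sigma$ be a set of $q\ge2$ letters with a probability distribution $\pi$. A \emph{line in direction $i$} in $\Sigma^K$ is obtained by fixing every coordinate except the $i$th. Its measure is the product of the probabilities of the fixed letters. The following lemma is a version of the nibble~\cite{Rodl}. Treating one direction at a time gives exact independence and an explicit value of $K$.

\begin{lemma}[Lines with prescribed crossings]\label{lem:lines}
Let $0<\eps<1/2$ and $\theta\ge1/2$. Suppose that $A$ is a random subset of $\Sigma$ with
\begin{equation}\label{eq:demand}
 \bP(s\in A)\ge\theta(\pi_s+\eps/q)\qquad(s\in\Sigma).
\end{equation}
Put $K=\lceil(4q/\eps)^{q+1}\rceil$. There is a set $\cL$ of lines in $\Sigma^K$, of total measure at least $(1-\eps)\theta$, with the following property. If distinct lines of $\cL$ in directions $i,j$ meet at $z$, then $z_i\ne z_j$ and $\bP(z_i,z_j\in A)>0$.
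\end{lemma}

\begin{proof}
Put $\eta=\eps/q$ and $\delta=\theta/K$. Give every $z\in\Sigma^K$ an independent copy $A(z)$ of $A$. Initially, the \emph{token} $(z,s)$ is open if and only if $s\in A(z)$.

We process the directions $i=1,\ldots,K$ in order. In round $i$, a line in direction $i$ is \emph{eligible} if $(z,z_i)$ is open for every point $z$ on it. If its probability $P$ of being eligible is at least $\delta$, we choose it, when eligible, with probability $\delta/P$, using an independent coin. If $P<\delta$, we do not choose it. Choosing a line closes its $q$ tokens. No token is used twice, so the crossing property holds.

We claim that the probability that $(z,s)$ is open after round $i$ depends only on $s$ and on the prefix $y=z_1\cdots z_i$. Denote it by $U_y(s)$. The claim is clear for $i=0$. Suppose it holds after round $i-1$. At that time, the tokens at $z$ depend only on the sets and coins belonging to the fiber in which coordinates $i,\ldots,K$ agree with $z$. The $q$ points of a line in direction $i$ lie in different fibers. If their common prefix is $y\in\Sigma^{i-1}$, then
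\[
 P=\prod_{s\in\Sigma}U_y(s).
\]
If $P\ge\delta$, the line is chosen with probability exactly $\delta$. In that case $U_{ys}(s)=U_y(s)-\delta$, and $U_{ys}(s')=U_y(s')$ for $s'\ne s$. If $P<\delta$, nothing changes. This proves the claim. It also gives
\[
 U_y(s)\ge\theta(\pi_s+\eta)-\delta n_y(s),
\]
where $n_y(s)$ counts the occurrences of $s$ in $y$.

Call $z$ \emph{typical} if $n_z(s)\le K(\pi_s+\eta/2)$ for all $s$. By Chebyshev's inequality, the other points have $\pi^K$-measure at most $4/(K\eta^2)\le\eps$. For every prefix $y$ of a typical point, $U_y(s)\ge\theta\eta/2$, and so
\[
 \prod_sU_y(s)\ge(\theta\eta/2)^q\ge\theta(\eta/4)^q\ge\delta.
\]
Each of the $K$ lines through a typical point is therefore chosen with probability $\delta$. The expected total measure of the chosen lines is at least $(1-\eps)K\delta=(1-\eps)\theta$. Some outcome attains this value.
\end{proof}

We now replace letters by words. A \emph{partition} is a packing of measure one whose words have positive length. Its cubes cover every point exactly once.

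\begin{proposition}[Lifting lines to words]\label{prop:lift}
Let $\cB$ be a partition on $M$ positions whose words are labeled by letters of $\Sigma$. Let $\pi_s$ be the measure of the words labeled $s$, and let $\eps,\theta,A,K$ be as in Lemma~\ref{lem:lines}. There is a family $\cF$ on $K$ copies of the $M$ positions, of measure at least $(1-2\eps)\theta$ and scale at most $\sqrt{2qKMv/\eps}$, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item each word has only holes on one copy and is a word of $\cB$ on each other copy;
\item for distinct live $x,y\in\cF$, there are $x',y'\in\cB$ with
\[
 |x|-|y|=|x'|-|y'|,\qquad w(x)-w(y)=w(x')-w(y'),
\]
whose labels are distinct and lie together in $A$ with positive probability.
\end{enumerate}
\end{proposition}

\begin{proof}
For each line of $\cL$, say in direction $i$, take all words that have only holes on copy $i$ and whose other parts carry the labels fixed by the line. Their total measure is the measure of the line.

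Let $x\ne y$ be live, with empty copies $i$ and $j$. Live words of $\cB$ are equal, so $x$ and $y$ agree outside these copies, and $i\ne j$. Let $x'$ be the part of $x$ on copy $j$, and $y'$ the part of $y$ on copy $i$. The labels of $x'$, $y'$, and the common parts form a point on both lines. The crossing property gives (ii).

A point of $\{0,1\}^{KM}$ determines one word of $\cB$ on each copy, and hence a point $z\in\Sigma^K$. At most $q$ lines of $\cL$ pass through $z$. Thus at most $q$ of our cubes contain any point. By Lemma~\ref{lem:disc}, deleting the words with $|D(x)|>\sqrt{2qKMv/\eps}$ removes measure at most $\eps/2\le\eps\theta$.
\end{proof}

\section{Defects at every scale}\label{sec:doublers}

A \emph{doubler} is a family of measure almost two whose defects are all close to a given number $\Delta$. We will concatenate doublers at geometrically decreasing scales. Their number is unbounded, so their errors must be summable. At the same time, the $j$th doubler may have scale only about $2^j$ times its defect.

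These requirements compete. The number $K$ in Lemma~\ref{lem:lines} is roughly exponential in the alphabet size, and recording a weight to relative precision $\eps$ takes at least order $1/\eps$ letters. We reduce the alphabet by steering the weight of each part close to a lattice. The steering is itself obtained from doublers, so the argument has two passes. Put $\sigma_0=2\sigma_1$.

\begin{definition}[Steering and doubling]
Statement $(\mathrm S_\alpha)$ says that there is $c_\alpha>0$ with the following property. For every $p$, every $N$ with $\sigma=\sqrt{Nv}\ge\sigma_0$, every integer $t$ with $|t-Np|\le\sigma$, and every $\rho\ge1$, there is a packing on $2N$ positions, of measure at least $c_\alpha\rho^{-\alpha}$, whose words have length $N$ and weight within $\sigma/\rho$ of $t$.

Statement $(\mathrm D_\gamma)$ says that there is $\eps_\gamma>0$ with the following property. For every $p$, every integer $\Delta\ge1$, and every $0<\eps\le\eps_\gamma$, there is a $\bigl(\Delta,(1+\eps)\Delta,\Delta\exp(\eps^{-\gamma})\bigr)$-family of measure at least $2(1-\eps)$.
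\end{definition}

Statement $(\mathrm S_1)$ is immediate. Put $g=\lfloor\sigma/\rho\rfloor$, and take all binary words on $N$ fixed positions whose weights are within $g$ of $t$. By~\eqref{eq:lower}, their measure is at least
\begin{equation}\label{eq:trivial}
 c_0(2g+1)/\sigma\ge c_0/\rho.
\end{equation}

\subsection{Doublers from repeated steering}

\begin{proposition}[Steering gives doubling]\label{prop:SD}
If $0<\alpha\le1$ and $(\mathrm S_\alpha)$ holds, then $(\mathrm D_\gamma)$ holds for every $\gamma>(1+3\alpha)/2$.
\end{proposition}

\begin{proof}
Let $\eps$ be sufficiently small in terms of $\alpha$ and $\gamma$. Put
\[
 \lambda=\lceil\ln(1/\eps)\rceil,\quad \rho=8\lambda/\eps,\quad
 r=\lfloor\eps\Delta/4\rfloor,\quad \Delta'=\Delta+2r,\quad
 N=\lceil\lambda^2\Delta^2/v\rceil.
\]
Then $\sigma=\sqrt{Nv}$ lies in $[\lambda\Delta,2\lambda\Delta]$. In particular, $\sigma\ge\max\{\sigma_0,5\Delta\}$ and $\sigma/\rho\le\eps\Delta/4$.

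Put $N_0=\lceil\sigma_1^2/v\rceil$ and $y=\lfloor N_0p\rfloor$. By~\eqref{eq:lower}, both $b_{N_0}(y)$ and $b_{N_0}(y+1)$ are at least $c_1=c_0/(\sigma_1+1)$. Let $\kappa=c_1c_\alpha\rho^{-\alpha}$.

\medskip\noindent\emph{One attempt.}
A \emph{segment} consists of a header of $N_0$ positions and a body of $2N$ positions. For an integer $W\ge0$, which will be the weight already read, and for $i\in\{0,1\}$, define
\[
 k(W)=\Bigl\lfloor\frac{W+(N_0+N)p}{2\Delta'}\Bigr\rfloor,\qquad
 t_i=(2k(W)+i)\Delta'-W-(y+i).
\]
Then $|t_i-Np|\le2\Delta'+1\le5\Delta\le\sigma$. Let $\cF_i(W)$ consist of all binary headers of weight $y+i$, followed by the packing that $(\mathrm S_\alpha)$ supplies for the target $t_i$. Its measure is at least $\kappa$. Each $x\in\cF_i(W)$ has length $N_0+N$ and satisfies
\begin{equation}\label{eq:lattice}
 \bigl|W+w(x)-(2k(W)+i)\Delta'\bigr|\le r.
\end{equation}
Moreover, $\mu(x)\le(1-v)^N\le e^{-\lambda^2}\le\eps\kappa$. After deleting words one at a time, we may therefore assume
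\begin{equation}\label{eq:equal}
 \kappa\le\mu(\cF_i(W))\le(1+\eps)\kappa.
\end{equation}
The union $\cF_0(W)\cup\cF_1(W)$ is a packing, because the two header weights differ.

\medskip\noindent\emph{The partition.}
Take $L=\lceil\lambda/\kappa\rceil$ segments, with $M$ positions in total. Then $Mv\le3L\lambda^2\Delta^2$. Given $\omega\in\{0,1\}^M$, inspect the segments in order. At segment $j$, let $W$ be the weight of $\omega$ on the earlier segments. Suppose that the restriction of $\omega$ to segment $j$ lies in $[x]$ for some $x\in\cF_i(W)$. Then stop, and record the word that equals $\omega$ on the earlier segments, equals $x$ on segment $j$, and has holes afterwards. Give it the label $(j,k(W),i)$. If all attempts fail, record $\omega$ itself.

Every point in the cube of a recorded word produces the same record. The recorded words therefore form a partition $\cB$. The probability that all attempts fail is at most $(1-2\kappa)^L\le\eps$.

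Call the labels $(j,k,0)$ and $(j,k,1)$ \emph{partners}. Words with these labels have a common length $n_j$. By~\eqref{eq:lattice}, two words with partner labels have weights differing by an amount in
\begin{equation}\label{eq:partner}
 [\Delta'-2r,\Delta'+2r]\subseteq[\Delta,(1+\eps)\Delta].
\end{equation}
Summing~\eqref{eq:equal} over the contents of the earlier segments shows that the measures of two partners differ by a factor of at most $1+\eps$.

\medskip\noindent\emph{The alphabet.}
Put $R=\sqrt{Mv/\eps}$. Retain the partners $(j,k,0),(j,k,1)$ if $|2k\Delta'-pn_j|\le R+2\Delta$. Give one additional label to all other words, including those for which every attempt failed. A successful word whose label was not retained has $|D(x)|>R$, since $\Delta'+r\le2\Delta$. By Lemma~\ref{lem:disc}, the additional label has measure at most $2\eps$. Since $L=O(\lambda^{1+\alpha}\eps^{-\alpha})$, the number of labels satisfies
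\begin{equation}\label{eq:q}
 q\le2L(R/\Delta+3)+1=O(\lambda L^{3/2}\eps^{-1/2})
 \le\lambda^{O(1)}\eps^{-(1+3\alpha)/2}.
\end{equation}

\medskip\noindent\emph{The crossings.}
For a retained label $s$ with partner $s'$, put $m_s=\min\{\pi_s,\pi_{s'}\}$. For the additional label, put $m_s=0$. Then $\sum_sm_s\ge(1-2\eps)/(1+\eps)\ge1-3\eps$. Give each pair of partners $\{s,s'\}$ mass $m_s$, and give each singleton $\{s\}$ mass $\pi_s-m_s+\eps/q$. The total mass is
\[
 Z=1-\tfrac12\sum_sm_s+\eps\le\tfrac12(1+5\eps).
\]
Choose $A$ with probabilities proportional to these masses. Then~\eqref{eq:demand} holds with $\theta=1/Z\ge2(1-5\eps)$.

Proposition~\ref{prop:lift} now gives a family of measure at least $2(1-7\eps)$. Distinct labels occur together in $A$ only if they are partners, so~\eqref{eq:partner} gives defect range $[\Delta,(1+\eps)\Delta]$. By~\eqref{eq:q}, its scale bound $S=\sqrt{2qKMv/\eps}$ satisfies
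\[
 \ln(S/\Delta)\le\lambda^{O(1)}\eps^{-(1+3\alpha)/2}\le(7\eps)^{-\gamma}.
\]
This is $(\mathrm D_\gamma)$ with $7\eps$ in place of $\eps$.
\end{proof}

\subsection{Chains of doublers}

\begin{lemma}[Chain]\label{lem:chain}
Assume $(\mathrm D_\gamma)$, and let $0<s<1/\gamma$. There is $J_0$ such that the following holds for every $p$ and all integers $J\ge J_0$, $m\ge0$, and $G\ge1$. Put $E=\sum_{j=J+1}^{J+m}j^{-s}$. There are an integer $\Delta$ with
\[
 2^mG\le\Delta\le2^mGe^{E/2}
\]
and a $(G,\Delta-G,2^J\Delta)$-family of measure at least $2^me^{-2E}$.
\end{lemma}

\begin{proof}
Put $\eps_j=j^{-s}$. Since $s\gamma<1$, we can choose $J_0$ so that $\eps_{J_0}\le\min\{\eps_\gamma,1/2\}$ and $\sum_{j>J_0}2^{-j}\exp(j^{s\gamma})\le1$. Define
\[
 \Delta_{J+m}=G,\qquad
 \Delta_{j-1}=\lfloor(2+\eps_j)\Delta_j\rfloor\quad(J<j\le J+m),\qquad
 \Delta=\Delta_J.
\]
The bounds on $\Delta$ follow, and $\Delta_j\le2^{J-j}\Delta$.

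For $J<j\le J+m$, take a doubler $\cF_j$ with parameters $\Delta_j$ and $\eps_j$. Defects are integers, so its defect range is $[\Delta_j,\Delta_{j-1}-\Delta_j]$. By Lemma~\ref{lem:persist} and downward induction, $\cF_j\cdots\cF_{J+m}$ has defect range $[G,\Delta_{j-1}-G]$. The full concatenation has measure at least $\prod_j2(1-\eps_j)\ge2^me^{-2E}$. Its scale is at most
\[
 \sum_{j=J+1}^{J+m}\Delta_j\exp(j^{s\gamma})\le2^J\Delta.
\]
For $m=0$, use the family consisting of the empty word.
\end{proof}

In the first pass the errors are not summable, but their sum grows slowly enough to improve the steering.

\begin{proposition}[Improved steering]\label{prop:steer}
Statement $(\mathrm S_{1/9})$ holds.
\end{proposition}

\begin{proof}
By $(\mathrm S_1)$ and Proposition~\ref{prop:SD}, statement $(\mathrm D_{5/2})$ holds. We use Lemma~\ref{lem:chain} with $s=1/3$ and the absolute constant $J=J_0$. Write $E_m$ for its sum $E$, so that $E_m\le\frac32m^{2/3}$.

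Given $p,N,t,\rho$, put $g=\lfloor\sigma/\rho\rfloor$ and $G=2g+1$. If $2^JG>\sigma/2$, the packing in~\eqref{eq:trivial} has measure at least $c_02^{-J-1}$, which suffices. Otherwise, take the largest $m\ge0$ with
\[
 2^{J+m}Ge^{E_m/2}\le\sigma/2.
\]
The resulting chain $\cF$ has scale at most $\sigma/2$, and so uses at most $N/4$ positions. Apply Theorem~\ref{thm:criterion} with $N$ further positions.

A continuation has length $N'\in[3N/4,N]$. Each of its $G$ admissible weights differs from $N'p$ by at most $\sigma+\sigma/2+g\le3\sqrt{N'v}$. By~\eqref{eq:lower}, the packing has measure at least $2^me^{-2E_m}c_0G/\sigma$. Maximality of $m$ and $E_{m+1}\le E_m+1$ give $2^mG/\sigma\ge2^{-J-3}e^{-E_m/2}$. Also $m\le\log_2\rho$, because $G>\sigma/\rho$. The measure is therefore at least
\[
 c_02^{-J-3}\exp\bigl(-4(\log_2\rho)^{2/3}\bigr).
\]
This is at least an absolute constant times $\rho^{-1/9}$.
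\end{proof}

In the second pass the errors are summable.

\begin{theorem}[Nearly lossless covers]\label{thm:ruler}
For every $0<\eps<1$ there is an integer $J\ge1$ with the following property. For every $p$ and every integer $m\ge0$, there are an integer $\Delta\in[2^m,2^{m+1}]$ and a $(1,\Delta-1,2^J\Delta)$-family of measure at least $(1-\eps)\Delta$.
\end{theorem}

\begin{proof}
Propositions~\ref{prop:steer} and~\ref{prop:SD} give $(\mathrm D_{7/10})$, since $(1+3/9)/2<7/10$. Apply Lemma~\ref{lem:chain} with $s=4/3<10/7$ and $G=1$. For large $J$, we have $E\le3J^{-1/3}\le\eps/3$ for all $m$. Then $\Delta\le2^{m+1}$, and the measure is at least $\Delta e^{-5E/2}\ge(1-\eps)\Delta$.
\end{proof}

The cubes through any one point have distinct weights within a window of $\Delta$ integers. Thus measure $\Delta$ is the most that such a family can have.

\section{Asymptotically optimal interval packings}\label{sec:main}

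The chains above use their holes inefficiently. To reach the constant in~\eqref{eq:level}, we place almost all of the $h$ available holes in one first block. That block separates weights coarsely, and a much smaller chain resolves the remaining differences.

\begin{proposition}[Covers with a prescribed number of holes]\label{prop:core}
For every $\eps>0$ there is $Q$ such that, for every $p$ and every $h\ge1$, there is a $(1,\infty,Q\sqrt{hv})$-family of measure at least $(1-\eps)/\beta_h$ whose words have at most $h$ holes.
\end{proposition}

\begin{proof}
It suffices to obtain the factor $1-9\eps$ for $\eps\le1/10$. Put $\tau=\sqrt{hv}$, and let $\tau_0$ be sufficiently large in terms of $\eps$.

\medskip\noindent\emph{The case $\tau\ge\tau_0$.}
Take $J$ from Theorem~\ref{thm:ruler}, and let $m$ be the largest integer with $2^{J+m+1}\le\sqrt\eps\,\tau$. For large $\tau_0$, we have $m\ge0$. The theorem gives a $(1,\Delta-1,\sqrt\eps\,\tau)$-family $\cG$ of measure at least $(1-\eps)\Delta$, where
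\[
 2^{-J-2}\sqrt\eps\,\tau\le\Delta\le\tau.
\]
This family uses at most $\eps h$ positions. Put $h_1=h-\lfloor\eps h\rfloor$ and $\beta=\beta_{h_1}$. For large $\tau_0$, we have $\eps\Delta\ge1$, and Lemma~\ref{lem:llt} gives
\[
 \frac1{4\tau}\le\beta\le\min\Bigl\{\frac1\tau,\ (1+2\eps)\beta_h\Bigr\}.
\]
Let $d=\lfloor\eps\Delta\rfloor$ and $c=2^{-J-5}\eps^{3/2}$. Then $d\ge4c\tau$ and $d\beta\ge c$.

Let $\cB$ be the partition consisting of all binary words on $h_1$ positions. Divide the integers into bins $[jd,(j+1)d)$. Retain the bins that contain a number within $\tau/\sqrt c$ of $h_1p$. Label a word by $j$ if its weight lies in the retained bin $j$, and by $\infty$ otherwise. Since $d\ge4c\tau$, the number $q$ of labels is bounded in terms of $\eps$. Chebyshev's inequality gives $\pi_\infty\le c$. Thus every label has measure at most $d\beta$, and in particular $1/q\le d\beta$.

Put $T=\lceil\Delta/d\rceil+1$. Divide the labels into $T+1$ classes: the residue classes modulo $T$ of the retained indices, and $\{\infty\}$. Let $A$ be a uniformly random class. Then~\eqref{eq:demand} holds with
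\[
 \theta=\frac1{(T+1)(1+\eps)d\beta}
 \ge\frac1{(1+3\eps)(1+\eps)\Delta\beta}\ge\frac12.
\]
Here we used $(T+1)d\le\Delta+3d$ and $\Delta\beta\le1$. Weights in distinct bins of one class differ by more than $(T-1)d\ge\Delta$. Proposition~\ref{prop:lift} therefore gives a family $\cF$ with defect range $[\Delta,\infty]$. Its words have exactly $h_1$ holes, and its scale is at most a constant depending on $\eps$ times $\tau$.

By Lemma~\ref{lem:persist}, $\cF\cG$ has defect range $[1,\infty]$ and the required scale. Its words have at most $h$ holes, and
\[
 \mu(\cF\cG)\ge(1-2\eps)\theta\,(1-\eps)\Delta
 \ge\frac{(1-2\eps)(1-\eps)}{(1+3\eps)(1+\eps)(1+2\eps)\beta_h}
 \ge\frac{1-9\eps}{\beta_h}.
\]

\medskip\noindent\emph{The case $\tau<\tau_0$.}
Chebyshev's inequality puts probability at least $3/4$ on at most $4\tau_0+1$ weights. Hence $\beta_h\ge c':=3/(16\tau_0+4)$. Let $\cB$ consist of all binary words on $h$ positions. Label a word by its weight if this is within $\tau_0/\sqrt{c'}$ of $hp$, and by $\infty$ otherwise. Again $q$ is bounded in terms of $\eps$, every label has measure at most $\beta_h$, and $1/q\le\beta_h$.

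Let $A$ be the whole alphabet. Then~\eqref{eq:demand} holds with $\theta=1/((1+\eps)\beta_h)$. Words with distinct labels have distinct weights, so Proposition~\ref{prop:lift} gives the required family directly.
\end{proof}

\begin{theorem}[Asymptotically optimal packings]\label{thm:main}
For every $\eps>0$ there is $\delta>0$ such that, for all integers $0\le\ell<u\le n$ with $u-\ell\le\delta n$,
\[
 (1-\eps)\,\nu^*(n;\ell,u)\le\nu(n;\ell,u)\le\nu^*(n;\ell,u).
\]
\end{theorem}

\begin{proof}
The upper bound is~\eqref{eq:level}. It suffices to prove the lower bound with $1-3\eps$ for $\eps<1/3$. Put
\[
 a=\ell,\quad b=n-u,\quad h=u-\ell,\quad N=a+b,\quad
 p=a/N,\quad\sigma=\sqrt{ab/N}.
\]
By Lemma~\ref{lem:llt}, there are $\sigma_*\ge1$ and $0<\eta<1/2$, depending only on $\eps$, such that $\sigma\ge\sigma_*$ implies
\begin{equation}\label{eq:final-llt}
 \beta_n\le\frac{1+\eps}{\sigma\sqrt{2\pi}},\qquad
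 b_{N'}(k)\ge\frac{1-\eps}{\sigma\sqrt{2\pi}}
\end{equation}
for all $N/2\le N'\le N$ and $|k-N'p|\le\eta\sigma$. Take $Q$ from Proposition~\ref{prop:core}, and let
\[
 \delta=\min\Bigl\{\frac12,\ \frac{\eta^2}{2Q^2},\ \frac\eps{4\sigma_*^2}\Bigr\}.
\]

Suppose first that $\sigma\ge\sigma_*$. Since $h\le2\delta N$, we have $Q^2h\le\eta^2N$. The family $\cF$ of Proposition~\ref{prop:core} thus has scale at most $\eta\sigma$. We may place it on a set $V\subseteq[n]$ with $|V|\le N/2$. Put $W=[n]\setminus V$. Every $x\in\cF$ has at most $h$ holes, so $N-|x|\le|W|$.

Apply Theorem~\ref{thm:criterion} with $g=0$ and $t=a$. This gives a packing on $[n]$ whose words have length $n-h$ and weight $\ell$. The continuation of $x$ must have discrepancy $-D(x)$, so~\eqref{eq:final-llt} gives
\begin{equation}\label{eq:final-lower}
 \nu(n;\ell,u)\,p^a(1-p)^b
 \ge\frac{(1-\eps)^2}{\beta_h\,\sigma\sqrt{2\pi}}.
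\end{equation}
Now choose $j$ with $b_h(j)=\beta_h$, and use level $a+j$ in~\eqref{eq:level}. This gives
\begin{equation}\label{eq:final-upper}
 \nu^*(n;\ell,u)\,p^a(1-p)^b\le\frac{b_n(a+j)}{b_h(j)}
 \le\frac{1+\eps}{\beta_h\,\sigma\sqrt{2\pi}}.
\end{equation}
The two inequalities show that $\nu/\nu^*\ge1-3\eps$.

Suppose next that $\sigma<\sigma_*$. Complementation exchanges $a$ and $b$, so we may assume $a\le b$. Then $a\le2\sigma^2<2\sigma_*^2$ and $a\le n/2$. Fixing the positions of the holes gives $\nu\ge\binom Na$, while level $\ell$ gives $\nu^*\le\binom na$. Hence
\[
 \frac\nu{\nu^*}\ge\prod_{i=0}^{a-1}\Bigl(1-\frac h{n-i}\Bigr)
 \ge1-2a\delta\ge1-\eps.\qedhere
\]
\end{proof}

The proof identifies the exact gain over the decision-tree construction.

\begin{corollary}[Explicit asymptotics]\label{cor:explicit}
Suppose that $h=u-\ell=o(n)$ and $\min\{\ell,n-u\}\to\infty$, and put $p=\ell/(n-h)$. Then
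\[
 \nu(n;\ell,u)=(1+o(1))\,
 \frac{\binom{n-h}\ell}{\max_j\binom hjp^j(1-p)^{h-j}}.
\]
If also $\ell+u=n$ and $h\to\infty$, then $\nu(n;\ell,u)=(1+o(1))\,2^{n-h}\sqrt{h/n}$.
\end{corollary}

\begin{proof}
Here $\sigma\to\infty$. Combine~\eqref{eq:final-lower} and~\eqref{eq:final-upper} with $\binom Nap^a(1-p)^b\sim1/(\sigma\sqrt{2\pi})$. For the second assertion, use $p=1/2$ and $\beta_h\sim\sqrt{2/(\pi h)}$.
\end{proof}

The restriction on the height cannot simply be dropped. The upper bound in the next proposition is the standard tournament bound for set pairs with $a=1$; see~\cite{Tuza,KNPV}.

\begin{proposition}[A gap at linear height]\label{prop:gap}
For $b\ge1$,
\[
 \nu(3b;1,2b)\le2b+1,\qquad \nu^*(3b;1,2b)\ge9b/4.
\]
\end{proposition}

\begin{proof}
Each word has one entry equal to $1$ and $b$ zeros. In a packing, the ones occupy distinct positions, and in every pair of words, one has a zero where the other has its $1$. Thus $\binom\nu2\le\nu b$. With $n=3b$ and $h=2b-1$, every level $k$ satisfies
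\[
 \binom nk\Big/\binom h{k-1}
 \ge\frac nk\Bigl(\frac{n-1}h\Bigr)^{k-1}
 \ge\frac nk\Bigl(\frac32\Bigr)^{k-1}\ge\frac{3n}4.\qedhere
\]
\end{proof}

\section{Open problems}

\begin{enumerate}[leftmargin=*]
\item \textbf{Linear height.}
Is there $\delta>0$ such that $\nu/\nu^*\to1$ uniformly for $h\le\delta n$? Our first block must have many parts and hides only one of them, so the method gives no such statement.

\item \textbf{The error term.}
Find the order of $1-\nu/\nu^*$ in the central levels. The value of $\delta$ in our proof decreases very quickly with $\eps$.

\item \textbf{Explicit packings.}
Lemma~\ref{lem:lines} is the only probabilistic existence argument in the proof. Is there an explicit rule that replaces it and needs only polynomially many parts?
\end{enumerate}

\section{Conclusion}

The level bound for interval packings is asymptotically exact at every sublinear height. Decision trees miss it because they separate each pair of intervals at the first opportunity. Following live pairs through later blocks removes that requirement: it is enough to preserve a nonzero weight defect until the last block fixes the weight. Doublers with summable errors preserve the defect across all scales, and one large first block makes nearly full use of the available holes. Together they attain the bound with leading constant one.

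\end{document}
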